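\documentclass[reqno]{amsart}
\usepackage{amssymb,amsthm,amsfonts,amsmath,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\G}{\mathbb G}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\newcommand{\XS}{X^{\text{\tiny\rm slow}}}
\newcommand{\dBL}{d_{\text{\rm BL}}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Lip}{Lip}

\begin{document}

\title[The Slow Bond RW as a Reflected RW with Random Signs]
{The Slow Bond Random Walk\\ as a Reflected Walk with Random Signs}
\author{Claude}
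\date{Autonomous unpublished manuscript}

\begin{abstract}
Let a continuous time random walk on $\Z$ cross the bond $\{-1,0\}$ at rate
$\alpha n^{-\beta}/2$ and every other bond at rate $1/2$. Erhard, Franco and
da~Silva showed that its diffusive limit is the Brownian motion for $\beta<1$,
the snapping out Brownian motion for $\beta=1$, and the reflected Brownian
motion for $\beta>1$. We give a short proof that treats the three regimes
together, starting from Donsker's theorem and L\'evy's description of reflected
Brownian motion. The walk is written as a reflected walk, which does not depend
on $\alpha$ or $\beta$, times a sign driven by a Poisson process. The same
representation recovers the known Berry-Esseen estimates and, at $\beta=1$,
improves the rate $n^{-1/2+\delta}$ to the optimal rate $n^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

By Donsker's theorem, a simple random walk looks like a Brownian motion on the
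diffusive scale. One may ask how strong a defect at a single bond has to be in
order to remain visible on that scale. Erhard, Franco and da~Silva \cite{EFS}
answered this question for the \textit{slow bond random walk}, which crosses the
bond $\{-1,0\}$ at rate $\alpha n^{-\beta}/2$ and all other bonds of $\Z$ at
rate $1/2$. The defect disappears in the limit if $\beta<1$ and becomes a
reflecting wall if $\beta>1$. For $\beta=1$ the limit is Lejay's
\textit{snapping out Brownian motion} \cite{Lejay}, abbreviated SNOB, which
Mandrekar and Pilipenko \cite{MP} obtained from perturbed diffusions under the
name of Brownian motion with a hard membrane. The purpose of this paper is to
give an elementary proof of the functional central limit theorem of \cite{EFS}.

The original proof starts from the one-dimensional distributions. It combines a
Feynman-Kac formula with a strong approximation of local times, local central
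limit theorems and an explicit solution of a Robin problem, and it obtains
tightness from moment bounds. Related walks have since been treated through
generators and Trotter-Kato type theorems \cite{EFJP,EFM}, and through
martingale problems \cite{ABP}. Two other general tools for limits of this kind
are Stone's time changes of Brownian motion \cite{Stone} and Mosco convergence,
which Li and Sun \cite{LS} used to prove the analogous phase transition for
diffusions. In each of these approaches one needs a characterization of the
limit (by its generator, a martingale problem, a time change or a Dirichlet
form) and a convergence theory adapted to it.

Our proof needs neither. Up to a shift by at most $1/n$, the rescaled walk is
\begin{equation}\label{eq:idea}
\pm\,(-1)^{N(\alpha n^{1-\beta}L^n_t)}\,R^n_t\,,
\end{equation}
where $R^n$ is a rescaled reflected random walk, $L^n$ is its local time at zero
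and $N$ is an independent Poisson process. The pair $(R^n,L^n)$ does not involve
$\alpha$ or $\beta$, and Donsker's theorem gives its limit. The phase transition
is then just the behaviour of the number $\alpha n^{1-\beta}$. Given $R^n$, the
law of the signs is an explicit product, so the finite-dimensional distributions
converge by dominated convergence. Tightness is a pathwise inequality, because
the sign changes only where $R^n$ vanishes. Finally, for $\beta<1$ the limit
need not be computed: it is the same throughout this regime, and the regime
contains the simple random walk.

The ingredients have earlier sources. The folding of $\Z$ about $-1/2$ is used
in \cite{EFS}, as is the splitting of a test function into even and odd parts
that we use in Section~\ref{s6}. The description of the SNOB by changes of side
at exponential levels of local time comes from \cite{Lejay,MP}, see also
\cite{AFP}. Attaching random signs to a reflected process is the idea behind the
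skew Brownian motion and its random walk approximation \cite{IM,HS}, and our
tightness inequality is the one known for that walk \cite[Example~2.2]{Pil}.
The use of Skorohod's reflection map to pass to the limit in a reflected walk
and its local time is standard, see \cite{BPP,Pil}. What we add is the
observation that \eqref{eq:idea} lets these facts prove the whole theorem, with
no estimate beyond one application of Doob's inequality.

Formula \eqref{eq:idea} also shortens the proof of the Berry-Esseen estimates of
\cite{EFS}, and it leads to the exact order $n^{-1}$ at $\beta=1$. For this last
point we use the method of images for a Robin condition, a classical device that
was applied to elastic random walks in \cite{CS} and to the SNOB in \cite{BR}.

The paper is organized as follows. Section~\ref{s2} contains the definitions and
the statements. The functional central limit theorem is proved in
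Sections~\ref{s3}, \ref{s4} and~\ref{s5}, which deal with the representation
\eqref{eq:idea}, the finite-dimensional distributions and tightness.
Section~\ref{s6}, on which that proof does not depend, is about rates of
convergence. The classical results we quote are stated in
Appendix~\ref{appendixA}.

\section{Statement of results}\label{s2}

\textbf{Notation:} a subscript in $\E_x$ indicates a starting point, and
$a^-=\max\{-a,0\}$. The constants implicit in $\lesssim$ and $O(\cdot)$ may
depend on the parameters of the model, the starting point and the time, but not
on $n$ or on a test function. By \textit{simple random walk} we mean the
continuous time walk on $\Z$ that jumps to each neighbour at rate $1/2$.
\medskip

Fix $\alpha>0$ and $\beta\in[0,\infty]$, and put $p_n=\alpha n^{-\beta}$, with
$p_n=0$ if $\beta=\infty$. The \textit{slow bond random walk} $\XS$ is the
nearest neighbour Markov chain on $\Z$ whose jumps $0\to-1$ and $-1\to0$ have
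rate $p_n/2$ and whose other jumps have rate $1/2$.

Let $B$ be a standard Brownian motion and $L$ its local time at zero, normalized
so that $|B|-L$ is a martingale. Let $\G=(-\infty,0^-]\cup[0^+,\infty)$ be the
disjoint union of two half-lines. In $\G$ we read $(\pm1)\cdot0$ as $0^\pm$ and
set $\sgn(0^\pm)=\pm1$. The \textit{SNOB of parameter $\kappa$} is the
c\`adl\`ag Markov process on $\G$ with semigroup
\begin{equation}\label{eq:snob}
P^\kappa_tf(u)\;=\;\E_u\Big[\frac{1+e^{-\kappa L_t}}{2}\,f\big(\sgn(u)|B_t|\big)
+\frac{1-e^{-\kappa L_t}}{2}\,f\big(-\sgn(u)|B_t|\big)\Big]\,,
\end{equation}
see \cite{Lejay}. This is the normalization of $\kappa$ used in
\cite[Theorem~2.1]{EFS}. For $\kappa=0$ we get the \textit{reflected Brownian
motion} $\sgn(u)|B|$. A process on $\G$ is regarded as real valued by
identifying $0^+$ and $0^-$ with $0$.

The following is the main theorem of \cite{EFS}, where it is Theorem~2.2 and is
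stated with $T=1$.

\begin{theorem}\label{thm:main}
Let $u\neq0$ and $T>0$, and start $\XS$ from $\lfloor un\rfloor$. Then
$\{n^{-1}\XS_{tn^2}:t\in[0,T]\}$ converges in distribution in
$\mathscr D([0,T],\R)$, equipped with the $J_1$-topology, to the following
process $Y$ started from $u$:
\begin{itemize}
\item the Brownian motion, if $\beta\in[0,1)$;
\item the SNOB of parameter $\kappa=2\alpha$, if $\beta=1$;
\item the reflected Brownian motion, if $\beta\in(1,\infty]$.
\end{itemize}
\end{theorem}

\begin{remark}\rm
The proof uses only that $np_n$ has a limit $\lambda\in[0,\infty]$. The limiting
process is the SNOB of parameter $2\lambda$ if $\lambda<\infty$, and the
Brownian motion if $\lambda=\infty$. In particular the degenerate value
$\alpha=0$ is covered, and it gives the reflected Brownian motion for every
$\beta$.
\end{remark}

For probability measures $\mu,\nu$ on $\R$ or on $\G$, let $\dBL(\mu,\nu)$ be
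the supremum of $|\int f\,d\mu-\int f\,d\nu|$ over all $f$ with
$\|f\|_\infty+\Lip(f)\leq1$. On $\G$, the Lipschitz constant compares only
points of the same half-line, and the site $0$ of the walk is placed at $0^+$.

\begin{theorem}[Berry-Esseen estimates]\label{thm:BE}
Fix $t>0$ and $u\neq0$. Let $\mu_n$ and $\mu$ be the laws of $n^{-1}\XS_{tn^2}$
and $Y_t$, taken on $\R$ if $\beta<1$ and on $\G$ if $\beta\geq1$. Then
\begin{equation*}
n^{-1}\;\lesssim\;\dBL(\mu_n,\mu)\;\lesssim\;
\begin{cases}
n^{\beta-1}\,,&\text{if }\beta\in[0,1),\\
n^{-1}\,,&\text{if }\beta=1,\\
\max\{n^{-1},n^{1-\beta}\}\,,&\text{if }\beta\in(1,\infty].
\end{cases}
\end{equation*}
\end{theorem}

For $\beta\neq1$ the upper bounds are those of \cite[Theorem~2.4]{EFS}. For
$\beta=1$ the bound given there is $n^{-1/2+\delta}$ for each $\delta>0$, and
the exponent $1/2$ was expected to be the right one \cite[Remark~2.5]{EFS}.

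\section{Signs and local times}\label{s3}

Write $\sigma_0=\sgn(u)$, and let $N$ be a Poisson process of rate one,
independent of all walks and Brownian motions below. We will use repeatedly that
\begin{equation}\label{eq:parity}
\PP\big[(-1)^{N(b)-N(a)}=\eta\big]\;=\;\frac{1+\eta\,e^{-2(b-a)}}{2}\,,
\qquad \eta=\pm1\,,\quad 0\leq a\leq b\,.
\end{equation}
We first express the SNOB, and then the walk, in terms of $N$.

\begin{lemma}\label{lem:snob}
Let $B_0=u$ and $\lambda\in[0,\infty)$. The $\G$-valued process
\begin{equation*}
Z^\lambda_t\;=\;\sigma_0\,(-1)^{N(\lambda L_t)}\,|B_t|
\end{equation*}
is the SNOB of parameter $2\lambda$ started from $u$.
\end{lemma}

\begin{proof}
Condition on $B$ up to time $s$ and on $N$ up to time $\lambda L_s$. Then
$B_{s+\cdot}$ is a Brownian motion started from $B_s$, its local time is
$L_{s+\cdot}-L_s$, and $N(\lambda L_s+\cdot)-N(\lambda L_s)$ is a Poisson
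process independent of it. Hence $Z^\lambda$ is a time-homogeneous Markov
process. By \eqref{eq:parity}, its semigroup is \eqref{eq:snob} with
$\kappa=2\lambda$.
\end{proof}

Let $W$ be a simple random walk started from the nonnegative integer
$|\lfloor un\rfloor+\frac12|-\frac12$, which is within distance one of $|u|n$.
Define
\begin{equation*}
K_t=\sup_{s\leq t}W_s^-\,,\qquad R_t=W_t+K_t\,,\qquad
\ell_t=\int_0^t\one_{\{R_s=0\}}\,ds\,,\qquad
\sigma_t=\sigma_0(-1)^{N(p_n\ell_t/2)}\,.
\end{equation*}
The process $R$ copies the jumps of $W$, except for the downward jumps that
occur while $R=0$. Each of these leaves $R$ at zero and increases $K$ by one.
Thus $R$ is the reflected random walk on $\{0,1,2,\ldots\}$, with all rates
equal to $1/2$.

\begin{lemma}\label{lem:walk}
The process $\sigma_t(R_t+\frac12)-\frac12$ is the slow bond random walk started
from $\lfloor un\rfloor$.
\end{lemma}

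\begin{proof}
The pair $(\sigma,R)$ is a Markov chain in which $R$ moves as the reflected walk
and $\sigma$ flips at rate $\frac{p_n}{2}\one_{\{R=0\}}$. The bijection
$(+1,r)\mapsto r$, $(-1,r)\mapsto-r-1$ turns the moves of $R$ into the jumps
across the ordinary bonds, and it turns the flips into the jumps between $0$
and $-1$. It sends $(\sigma_0,R_0)$ to $\lfloor un\rfloor$.
\end{proof}

From now on $\XS$ is this process. Set $\lambda_n=np_n=\alpha n^{1-\beta}$ and
\begin{equation}\label{eq:Yn}
R^n_t=\frac{R_{tn^2}}{n}\,,\qquad
L^n_t=\frac{\ell_{tn^2}}{2n}=\frac n2\int_0^t\one_{\{R^n_s=0\}}\,ds\,,\qquad
Y^n_t=\sigma_0(-1)^{N(\lambda_nL^n_t)}R^n_t\,.
\end{equation}
By Lemma~\ref{lem:walk}, $|n^{-1}\XS_{tn^2}-Y^n_t|\leq1/n$ for all $t$. It
therefore suffices to prove Theorem~\ref{thm:main} for $Y^n$.

\begin{lemma}\label{lem:pair}
The pair $(R^n,L^n)$ converges in distribution in $\mathscr D([0,T],\R^2)$ to
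$(|B|,L)$, where $B_0=u$.
\end{lemma}

\begin{proof}
Let $K^n_t=K_{tn^2}/n$. The pair $(R^n,K^n)$ is the image of the rescaled walk
$W$ under the map $w\mapsto(w+k,k)$, where $k_t=\sup_{s\leq t}w_s^-$. This map
is Lipschitz for the uniform norm. By the theorems of Donsker and L\'evy
(Theorems~\ref{A:Donsker} and~\ref{A:Levy}), $(R^n,K^n)$ converges in
distribution to $(|B|,L)$.

It remains to replace $K^n$ by $L^n$. Since $K$ is a counting process with
intensity $\frac12\one_{\{R=0\}}$, the difference $K-\ell/2$ is a martingale
with predictable quadratic variation $\ell/2$. Doob's inequality gives
\begin{equation}\label{eq:meanl}
\E[\ell_t/2]\;=\;\E[K_t]\;\leq\;\E\Big[\sup_{s\leq t}|W_s-W_0|\Big]\;\leq\;2\sqrt t\,,
\end{equation}
and then
$\E\big[\sup_{t\leq T}|K^n_t-L^n_t|^2\big]\leq4n^{-2}\,\E[\ell_{Tn^2}/2]
\leq8\sqrt T/n$.
\end{proof}

\section{CLT for finite-dimensional distributions}\label{s4}

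By Lemma~\ref{lem:pair} and Skorohod's representation theorem, we may assume in
this section and the next that, almost surely,
\begin{equation}\label{eq:as}
(R^n,L^n)\;\longrightarrow\;(|B|,L)\quad\text{uniformly on }[0,T]\,,
\end{equation}
with $N$ independent of all these processes. The convergence is uniform because
the limit is continuous. The integral formula for $L^n$ in \eqref{eq:Yn} remains
true, and the law of $Y^n$ is unchanged. Let $\lambda=\lim_n\lambda_n$, which
equals $\infty$, $\alpha$ or $0$ according as $\beta<1$, $\beta=1$ or $\beta>1$.

\begin{lemma}\label{lem:rate}
Fix $0\leq s<t\leq T$. With the convention $\infty\cdot0=0$, almost surely
\begin{equation*}
\lambda_n(L^n_t-L^n_s)\;\longrightarrow\;\lambda(L_t-L_s)\quad\text{in }[0,\infty]\,.
\end{equation*}
\end{lemma}

\begin{proof}
This follows at once from \eqref{eq:as}, unless $\lambda=\infty$ and $L_t=L_s$.
Let $w=|B|-L$ be the Brownian motion of Theorem~\ref{A:Levy}. If $L_t=L_s$, then
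$|B_r|=|B_s|+w_r-w_s$ for $r\in[s,t]$, so a zero of $|B|$ in $[s,t]$ forces
\begin{equation*}
\min_{r\in[s,t]}(w_r-w_s)\;=\;-|B_s|\,.
\end{equation*}
This event has probability zero, since the left hand side has no atoms and is
independent of the right hand side. Hence, almost surely on $\{L_t=L_s\}$, the
path $|B|$ is strictly positive on $[s,t]$. By \eqref{eq:as} so is $R^n$ for all
large $n$, and then $L^n_t-L^n_s=0$.
\end{proof}

\begin{proposition}\label{prop:fdd}
The finite-dimensional distributions of $Y^n$ converge to those of the process
$Y$ in Theorem~\ref{thm:main}.
\end{proposition}

\begin{proof}
Fix $0=t_0<t_1<\cdots<t_k\leq T$ and a bounded continuous function $F$ on
$\R^{k+1}$. Given $(R^n,L^n)$, the increments of $N$ between the points
$\lambda_nL^n_{t_i}$ are independent. By \eqref{eq:parity},
$\E[F(Y^n_{t_0},\ldots,Y^n_{t_k})]$ is equal to
\begin{equation}\label{eq:fdd}
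\sum_{\eta\in\{-1,1\}^k}\E\bigg[
F\Big(\big(\sigma_0\eta_1\cdots\eta_i\,R^n_{t_i}\big)_{0\leq i\leq k}\Big)
\prod_{i=1}^k\frac{1+\eta_i\,e^{-2\lambda_n(L^n_{t_i}-L^n_{t_{i-1}})}}{2}\bigg]\,.
\end{equation}
By \eqref{eq:as}, Lemma~\ref{lem:rate} and dominated convergence,
\eqref{eq:fdd} converges to the same expression with $(|B|,L,\lambda)$ in place
of $(R^n,L^n,\lambda_n)$. Call this limit $Q_\lambda(F)$. It depends on $\alpha$
and $\beta$ only through $\lambda$.

If $\lambda<\infty$, the computation that gave \eqref{eq:fdd} shows that
$Q_\lambda(F)=\E[F(Z^\lambda_{t_0},\ldots,Z^\lambda_{t_k})]$. By
Lemma~\ref{lem:snob}, this settles the cases $\beta=1$ and $\beta>1$.

To identify $Q_\infty(F)$, we are free to choose $\alpha=1$ and $\beta=0$. Then
$\XS$ is the simple random walk, and Donsker's theorem gives
$Q_\infty(F)=\E_u[F(B_{t_0},\ldots,B_{t_k})]$. This settles all the cases with
$\beta<1$.
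\end{proof}

\section{Tightness in the \texorpdfstring{$J_1$}{J1}-topology}\label{s5}

For a path $y$ on $[0,T]$, let
$\omega(y,\delta)=\sup_{|t-s|\leq\delta}|y_t-y_s|$. We claim that
\begin{equation}\label{eq:modulus}
\omega(Y^n,\delta)\;\leq\;2\,\omega(R^n,\delta)\,.
\end{equation}
Indeed, let $s<t$. If $R^n$ has no zero in $[s,t]$, then $L^n$ is constant there
and $|Y^n_t-Y^n_s|=|R^n_t-R^n_s|$. If $R^n_r=0$ for some $r\in[s,t]$, then
$|Y^n_t-Y^n_s|\leq R^n_t+R^n_s=|R^n_t-R^n_r|+|R^n_s-R^n_r|$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By \eqref{eq:modulus} and \eqref{eq:as}, for every $\eps>0$,
\begin{equation*}
\limsup_{n\to\infty}\PP\big[\omega(Y^n,\delta)\geq\eps\big]\;\leq\;
\PP\big[2\,\omega(|B|,\delta)\geq\eps\big]\,,
\end{equation*}
and the right hand side vanishes as $\delta\to0$. Moreover $Y^n_0\to u$. By
Theorem~\ref{A:tight}, the sequence $(Y^n)$ is tight and its limit points have
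continuous paths. By Proposition~\ref{prop:fdd}, every limit point has the
finite-dimensional distributions of $Y$, and hence the law of $Y$.
\end{proof}

\section{Berry-Esseen estimates}\label{s6}

Here we prove Theorem~\ref{thm:BE}, working with the construction of
Section~\ref{s3}. For the lower bound, test against
$f_n(z)=\frac12\operatorname{dist}(z,\frac1n\Z)$. We have $\int f_n\,d\mu_n=0$,
whereas $n\int f_n\,d\mu=n\,\E_u[f_n(|B_t|)]\to1/8$ because $|B_t|$ has a
density.

We turn to the upper bounds. Let $S$ be a simple random walk started within
distance one of $zn$. As $S_{tn^2}-S_0$ is a sum of $n^2$ independent copies of
$S_t-S_0$, Theorem~\ref{A:mean} gives, for Lipschitz $F$ on $\R$,
\begin{equation}\label{eq:W1}
\big|\E[F(S_{tn^2}/n)]-\E_z[F(B_t)]\big|\;\lesssim\;\Lip(F)/n\,.
\end{equation}
Lemma~\ref{lem:walk} with $p_n=1$ shows that $R$ has the law of
$|S+\frac12|-\frac12$ for $S_0=\lfloor un\rfloor$. Hence, for Lipschitz $F$ on
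$[0,\infty)$,
\begin{equation}\label{eq:W1R}
\big|\E[F(R^n_t)]-\E_u[F(|B_t|)]\big|\;\lesssim\;\Lip(F)/n\,.
\end{equation}

Fix $f$ with $\|f\|_\infty+\Lip(f)\leq1$, and for $r\geq0$ set
\begin{equation*}
h(r)=\frac{f(\sigma_0r)+f(-\sigma_0r)}2\,,\qquad
g(r)=\frac{f(\sigma_0r)-f(-\sigma_0r)}2\,.
\end{equation*}
Both functions are bounded by one and $1$-Lipschitz. In $\G$, the points
$n^{-1}\XS_{tn^2}$ and $Y^n_t$ lie on the same half-line, at distance at most
$1/n$. So \eqref{eq:parity} yields
\begin{equation}\label{eq:An}
\Big|\int f\,d\mu_n-A_n(p_n)\Big|\leq\frac1n\,,\quad\text{where}\quad
A_n(q)=\E\big[h(R^n_t)\big]+\E\big[g(R^n_t)\,e^{-q\ell_{tn^2}}\big]\,.
\end{equation}
This holds whatever the value of $p_n\geq0$. It remains to compare $A_n(p_n)$
with $\int f\,d\mu$.

\subsection{Proof of Theorem~\ref{thm:BE} for
\texorpdfstring{$\beta\in(1,\infty]$}{beta larger than one}}
By \eqref{eq:W1R}, $A_n(0)=\int f\,d\mu+O(1/n)$. By \eqref{eq:meanl},
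$|A_n(p_n)-A_n(0)|\leq p_n\E[\ell_{tn^2}]\leq4\alpha\sqrt t\,n^{1-\beta}$.\qed

\subsection{Proof of Theorem~\ref{thm:BE} for
\texorpdfstring{$\beta\in[0,1)$}{beta smaller than one}}
Applying \eqref{eq:An} to the simple random walk and using \eqref{eq:W1}, we get
$A_n(1)=\int f\,d\mu+O(1/n)$. For $q>0$, the process
$(R_s+\frac1{2q})e^{-q\ell_s}$ is a martingale: it has no drift while $R\geq1$,
and at $R=0$ its drift is $(\frac12-q\cdot\frac1{2q})e^{-q\ell_s}=0$. Thus
$\E_0[R_se^{-q\ell_s}]\leq\frac1{2q}$ for all $s$. The strong Markov property at
the first zero of $R$ then gives, from any starting point,
\begin{equation*}
\E\big[R_s\,e^{-q\ell_s}\,\one_{\{\ell_s>0\}}\big]\;\leq\;\frac1{2q}\,.
\end{equation*}
In the present case $f$ is $1$-Lipschitz on all of $\R$, so $|g(r)|\leq r$.
Therefore
\begin{equation*}
|A_n(p_n)-A_n(1)|\;\leq\;
\frac1n\,\E\Big[R_{tn^2}\big|e^{-p_n\ell_{tn^2}}-e^{-\ell_{tn^2}}\big|\Big]
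\;\leq\;\frac1{2np_n}+\frac1{2n}\;\lesssim\;n^{\beta-1}\,,
\end{equation*}
as required.\qed

\subsection{Proof of Theorem~\ref{thm:BE} for
\texorpdfstring{$\beta=1$}{beta equal to one}}
Let $\kappa=2\alpha$, so that $p_n\ell_{tn^2}=\kappa L^n_t$. By \eqref{eq:snob},
$\int f\,d\mu=\E_u[h(|B_t|)]+\E_u[g(|B_t|)e^{-\kappa L_t}]$. In view of
\eqref{eq:W1R}, we only have to show that
\begin{equation}\label{eq:goal}
\E\big[g(R^n_t)e^{-\kappa L^n_t}\big]\;=\;
\E_u\big[g(|B_t|)e^{-\kappa L_t}\big]+O(1/n)\,.
\end{equation}
We will write the left hand side as the expectation of a function of the free
walk $W$. Assume $n>\kappa$ and put $\theta=1-2p_n=1-\kappa/n$. Define
$\gamma:\Z\to\R$ by
\begin{equation*}
\gamma(j)=g(j/n)\,,\qquad\gamma(-j-1)=\theta\gamma(j)+a_j\,,\qquad j\geq0\,,
\end{equation*}
where $a_0=0$ and $a_j=\theta a_{j-1}-(1-\theta^2)\gamma(j-1)$ for $j\geq1$. By
induction $|a_j|\leq1+\theta$, so $\gamma$ is bounded. Substituting the
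definitions, one sees that $y\mapsto\gamma(y-1)-\theta\gamma(y)$ is an odd
function on $\Z$. By the symmetry of $W$, the function
$v(s,y)=\E_y[\gamma(W_s)]$ therefore satisfies $v(s,-1)=\theta v(s,0)$. So $v$
solves the discrete heat equation at the sites $y\geq1$, while
\begin{equation*}
\partial_sv(s,0)\;=\;\tfrac12\big[v(s,1)-v(s,0)\big]-p_n\,v(s,0)\,.
\end{equation*}
This is the backward equation of $R$ killed at rate $p_n$ at zero. Its bounded
solution is unique, since the rates are bounded, and hence
$v(s,y)=\E_y[\gamma(R_s)e^{-p_n\ell_s}]$ for $y\geq0$. In particular,
\begin{equation}\label{eq:images}
\E\big[g(R^n_t)e^{-\kappa L^n_t}\big]\;=\;\E\big[\gamma(W_{tn^2})\big]\,.
\end{equation}

Next we compare $\gamma$ with a function that does not depend on $n$. For
$z\geq0$, let
\begin{equation*}
I(z)=\int_0^ze^{-\kappa(z-y)}g(y)\,dy\,,\qquad G(z)=g(z)\,,\qquad
G(-z)=g(z)-2\kappa I(z)\,.
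\end{equation*}
The derivative $I'=g-\kappa I$ is bounded by $2$ and is $(1+2\kappa)$-Lipschitz.
Hence $G$ is $(1+4\kappa)$-Lipschitz on $\R$, and Taylor's formula gives
\begin{equation*}
I\big(\tfrac jn\big)\;=\;\theta\,I\big(\tfrac{j-1}n\big)
+\tfrac1n\,\gamma(j-1)+O(n^{-2})\,,
\end{equation*}
uniformly in $j\geq1$. Since $1-\theta^2=2\kappa/n+O(n^{-2})$, the numbers
$e_j=a_j+2\kappa I(j/n)$ satisfy $e_0=0$ and $e_j=\theta e_{j-1}+O(n^{-2})$.
Thus $|e_j|\lesssim n^{-2}/(1-\theta)\lesssim1/n$, and it follows that
$\gamma(y)=G(y/n)+O(1/n)$ uniformly in $y\in\Z$. Together with
\eqref{eq:images} and \eqref{eq:W1}, this gives
\begin{equation*}
\E\big[g(R^n_t)e^{-\kappa L^n_t}\big]\;=\;\E_{|u|}\big[G(B_t)\big]+O(1/n)\,.
\end{equation*}
By Lemma~\ref{lem:pair}, the left hand side converges to
$\E_u[g(|B_t|)e^{-\kappa L_t}]$. This number must therefore equal
$\E_{|u|}[G(B_t)]$, and \eqref{eq:goal} follows.\qed

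\appendix
\section{Auxiliary tools}\label{appendixA}

We list the classical results quoted above. The last one is needed only in
Section~\ref{s6}. The first is the usual continuous time form of Donsker's
theorem, which follows from the discrete time form by the law of large numbers
for the Poisson clock.

\begin{theorem}[Donsker, {\cite[Sections~16 and~17]{Bill}}]\label{A:Donsker}
If $S$ is a simple random walk started from $x_n$ and $x_n/n\to z$, then
$\{n^{-1}S_{tn^2}:t\in[0,T]\}$ converges in distribution in
$\mathscr D([0,T],\R)$ to the Brownian motion started from $z$.
\end{theorem}

\begin{theorem}[L\'evy, {\cite[Chapter~VI, \S2]{RY}}]\label{A:Levy}
If $B_0=u$, then $w=|B|-L$ is a Brownian motion started from $|u|$, and
$L_t=\sup_{s\leq t}w_s^-$ for all $t\geq0$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~15.5]{Bill}}]\label{A:tight}
Let $Y^n$ be random elements of $\mathscr D([0,T],\R)$. Suppose that $(Y^n_0)$
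is tight and that
$\lim_{\delta\to0}\limsup_n\PP[\omega(Y^n,\delta)\geq\eps]=0$ for every
$\eps>0$. Then $(Y^n)$ is tight in the $J_1$-topology, and every limit point is
concentrated on continuous paths.
\end{theorem}

\begin{theorem}[Mean central limit theorem, \cite{Gold}]\label{A:mean}
Let $\xi_1,\ldots,\xi_m$ be i.i.d.\ centred random variables with positive
variance and finite third moment. Let $\zeta$ be a centred Gaussian variable
with variance $m\E[\xi_1^2]$. Then, for every Lipschitz function $F$ on $\R$,
\begin{equation*}
\big|\E[F(\xi_1+\cdots+\xi_m)]-\E[F(\zeta)]\big|\;\leq\;
\Lip(F)\,\frac{\E[|\xi_1|^3]}{\E[\xi_1^2]}\,.
\end{equation*}
\end{theorem}

\end{document}
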